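\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{noitemsep}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\no}{\textsc{No}}
\newcommand{\dpqroot}{\textsc{Distance-$k$-to-$(pK_1+qK_2)$ Square Root}}

\title{A Short Proof for Graph Square Roots Close to Degree One Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given an $n$-vertex graph $G$ and integers $p,q,k$, we ask whether $G$ has a
square root from which $k$ vertices can be deleted so that exactly $p$ isolated
vertices and $q$ disjoint edges remain. Golovach, Lima and Papadopoulos proved
that this can be decided in time $2^{2^{\Oh(k)}}\cdot n^{\Oh(1)}$. We give a
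short proof of their theorem. The algorithm guesses a part of the root with
$2^{\Oh(k)}$ vertices, up to an automorphism of $G$, and obtains the rest from
a perfect matching. It needs neither reduction rules nor integer programming,
and it does not require $G$ to be connected. The same proof works for $r$-th
roots, for every $r$.
\end{abstract}

\section{Introduction}

The \emph{square} $H^2$ of a graph $H$ has the same vertices as $H$, and its
edges join the distinct vertices whose distance in $H$ is at most two. If
$G=H^2$, we call $H$ a \emph{square root} of $G$. Squaring a graph is easy, but
recognizing squares is NP-complete, as shown by Motwani and Sudan~\cite{MS94}.

One can regain tractability by restricting the input, for instance to graphs of
maximum degree at most six~\cite{CCGKPS18}, or by requiring the root to lie in
a prescribed class. Polynomial algorithms are known when the root must be a
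tree~\cite{LS95}, bipartite~\cite{Lau06} or outerplanar~\cite{GHKLP19}, whereas
the problem stays NP-complete for split roots and for chordal
roots~\cite{LC04}. On the parameterized side, Cochefert et
al.~\cite{CCGKP16} gave an FPT algorithm for roots that are $k$ edge deletions
away from a tree. Golovach, Lima and Papadopoulos~\cite{GLP20} turned to vertex
deletions and introduced the following problem.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\dpqroot\\[4pt]
\begin{tabular}{@{}lp{0.86\textwidth}@{}}
\emph{Input:} & An $n$-vertex graph $G$ and integers $p,q,k\geq 0$ with
$n=k+p+2q$.\\[2pt]
\emph{Task:} & Determine whether $G=H^2$ for some graph $H$ that has a set $S$
of $k$ vertices with $H-S\cong pK_1+qK_2$.
\end{tabular}
\end{minipage}}
\end{center}

Their main result is an algorithm for this problem with running time
$2^{2^{\Oh(k)}}\cdot n^{\Oh(1)}$ \cite[Theorem~2 and Corollary~1]{GLP20}. They
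also show that the Exponential Time Hypothesis excludes time
$2^{2^{o(k)}}\cdot n^{\Oh(1)}$, already for $q=0$; we do not revisit this lower
bound. To obtain the algorithm, they divide the edges of $H-S$ into three kinds
and analyze, in five lemmas and by means of two twin relations on vertex pairs,
how each kind appears in $G$. Two reduction rules bound the number of edges of
the first two kinds, and a third bounds the number of twin classes. They then
guess a skeleton of the root and find the remaining multiplicities by integer
programming in bounded dimension. All this is done for connected graphs, and a
dynamic program over the components handles the general case.

We prove the same result, for arbitrary input graphs, from two observations and
two short lemmas. The simplification comes from never working out how an edge
of $H-S$ appears in $G$. We use instead that exchanging two components of $H-S$
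with the same attachment to $S$ is an automorphism of $H$, and therefore of
$G$. Keep $S$ and one component for each way of attaching to $S$; we call such
a set a core. The exchanges leave few candidates for the core up to symmetry
(Lemma~\ref{lem:cores}). They also show that, once the root is known on the
core, the other components can be tested one at a time: \emph{every} partition
of the remaining vertices into singletons and pairs that pass the test gives a
square root (Lemma~\ref{lem:extend}). Finding such a partition is a matching
problem, and a matching algorithm is the only outside result that we use.

Several ingredients have earlier sources. Our core is a variant of the skeleton
of~\cite{GLP20}. That paper also exchanges two vertex pairs by an automorphism,
and adds a copy of an existing edge to a root, when it justifies its reduction
rules. Grouping small components by their attachment to a separator is standard
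in work on vertex integrity~\cite{GHKKO21,LM21}. The search in
Lemma~\ref{lem:cores} follows the orderly generation method of
Read~\cite{Read78} and Farad\v{z}ev~\cite{Far78}. What we add is the bound on
the branching of this search and the reduction of the remaining task to
matching.

\section{Preliminaries}

\paragraph{Graphs.}
Graphs are finite and simple. We write $N_G(v)$ for the set of neighbors of $v$
in $G$, $G[U]$ for the subgraph induced by $U$, and $G-U$ for
$G[V(G)\setminus U]$. The graph $pK_1+qK_2$ has $p$ components with one vertex
and $q$ components with two vertices. An \emph{automorphism} of a graph is a
permutation of its vertices that preserves adjacency and non-adjacency.
Automorphisms preserve distances, so every automorphism of $H$ is an
automorphism of $H^2$. The input graph $G$ has vertex set $\{1,\ldots,n\}$ and
is stored as an adjacency matrix.

\paragraph{Parameterized Complexity.}
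An algorithm is \emph{FPT} for a parameter $k$ if its running time is
$f(k)\cdot n^{\Oh(1)}$ with $f$ computable; see~\cite{CFKLMPPS15} for
background.

\paragraph{Matchings.}
A \emph{perfect matching} is a set of edges that covers each vertex exactly
once. We need the following classical result.

\begin{theorem}[\cite{Edm65,Gab76}]\label{thm:matching}
Given a graph with $N$ vertices, one can find a perfect matching, or determine
that there is none, in time $\Oh(N^3)$.
\end{theorem}

\section{\texorpdfstring{\dpqroot}{Distance-k-to-(pK1+qK2) Square Root}}
\label{sec:main}

Throughout this section we fix an instance $(G,p,q,k)$ and put
\[
c=2^k+4^k \qquad\text{and}\qquad t=k+2c .
\]
A \emph{modulator} of a graph $H$ is a set $S$ of $k$ vertices such that every
component of $H-S$ has at most two vertices. The vertex sets of these
components are the \emph{pieces} of $H$. The \emph{label} of a vertex
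$v\notin S$ is $\lambda(v)=N_H(v)\cap S$. The \emph{type} of $v$ is the
one-term sequence $(\lambda(v))$ if its piece is $\{v\}$, and the ordered pair
$(\lambda(v),\lambda(v'))$ if its piece is $\{v,v'\}$. There are at most $c$
types.

A set $U\subseteq V(H)$ is \emph{representative} if it is the union of $S$ and
some pieces, and it contains a vertex of every type that occurs in $H$. A
\emph{core} is a representative set with at most $t$ vertices. A core always
exists: take $S$ and one piece for each type that occurs.

\subsection{Structural lemmas}

In the next two observations, $H$ is any graph with a modulator $S$.

\begin{observation}\label{obs:swap}
If $u$ and $v$ are distinct vertices of the same type, then $H^2$ has an
automorphism that exchanges $u$ and $v$ and fixes every vertex outside their
pieces.
\end{observation}

\begin{proof}
If $u$ and $v$ lie in two different pieces $\{u,u'\}$ and $\{v,v'\}$ of size
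two, take the permutation $(u\,v)(u'\,v')$. Otherwise take $(u\,v)$. This
permutation fixes $S$ pointwise, maps pieces to pieces and preserves labels. It
is thus an automorphism of $H$, and hence of $H^2$.
\end{proof}

\begin{observation}\label{obs:restrict}
If $U$ is representative, then $(H[U])^2=H^2[U]$.
\end{observation}

\begin{proof}
It suffices to show that two vertices $u,v\in U$ with a common neighbor
$w\notin U$ also have one in $U$. The piece of $w$ is disjoint from $U$, so
$u,v\in\lambda(w)$. A vertex of $U$ with the same type as $w$ is then adjacent
to both.
\end{proof}

We now describe how to grow a root from a core. Let $F$ be a graph with vertex
set $R\subseteq V(G)$ and a modulator $S$. Let $X\subseteq V(G)\setminus R$,
and let $\rho$ be a bijection from $X$ to a piece of $F$. To \emph{attach $X$
along $\rho$} is to add $X$ as a new piece in which each $x\in X$ receives the
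label of $\rho(x)$. We say that $X$ is \emph{admissible} for $(F,S)$ if there
is such a bijection $\rho$, called a \emph{witness}, for which
\begin{enumerate}[label=(A\arabic*),leftmargin=3.2em]
\item attaching $X$ to $F$ along $\rho$ gives a square root of $G[R\cup X]$,
and
\item for every $x\in X$, the vertices $x$ and $\rho(x)$ have the same
neighbors in $G$ outside $R\cup X$.
\end{enumerate}
Each set $X$ is tested on its own. The following lemma shows that disjoint
admissible sets are nevertheless always compatible.

\begin{lemma}\label{lem:extend}
Let $H$ be a square root of $G$ with a modulator $S$ and a core $R$, and let
$F=H[R]$.
\begin{enumerate}[label=(\roman*)]
\item Every piece of $H$ outside $R$ is admissible for $(F,S)$.
\item Let $\mathcal{P}$ be any partition of $V(G)\setminus R$ into sets
admissible for $(F,S)$, and let $\hat H$ be obtained from $F$ by attaching each
set of $\mathcal{P}$ along a witness. Then $\hat H^2=G$.
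\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $X$ be a piece outside $R$. Since $R$ is representative, there is
a type-preserving bijection $\rho$ from $X$ to a piece inside $R$. Attaching
$X$ to $F$ along $\rho$ gives $H[R\cup X]$, so (A1) follows from
Observation~\ref{obs:restrict}. For $x\in X$, Observation~\ref{obs:swap} gives
an automorphism of $G$ that maps $x$ to $\rho(x)$ and fixes all vertices
outside $R\cup X$. This proves (A2).

For (ii), write $\rho$ for the union of the chosen witnesses. The set $S$ is a
modulator of $\hat H$, and every $x\notin R$ has the same type in $\hat H$ as
$\rho(x)$. Hence $R$, and $R\cup X$ for each $X\in\mathcal{P}$, are
representative in $\hat H$. Observation~\ref{obs:restrict}, applied to $\hat H$
and to $H$, gives $\hat H^2[R]=F^2=G[R]$. Together with (A1), it also gives
\begin{equation}\label{eq:local}
\hat H^2[R\cup X]=G[R\cup X]\qquad\text{for every }X\in\mathcal{P}.
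\end{equation}
The only pairs left to check are $x\in X$ and $y\in Y$ with distinct
$X,Y\in\mathcal{P}$. For these,
\[
xy\in E(G)\iff \rho(x)y\in E(G)\iff \rho(x)y\in E(\hat H^2)
\iff xy\in E(\hat H^2).
\]
The first equivalence is (A2) for $X$, and the second is~\eqref{eq:local} for
$Y$. The third holds because, by Observation~\ref{obs:swap}, some automorphism
of $\hat H^2$ exchanges $x$ and $\rho(x)$ and fixes $y$.
\end{proof}

\subsection{The algorithm}

We cannot afford to try every set of at most $t$ vertices as the core. However,
it is enough to try these sets up to automorphisms of $G$.

\begin{lemma}\label{lem:cores}
In time $t^{\Oh(t)}\cdot n^5$ one can either conclude correctly that no square
root of $G$ has a modulator, or compute a family $\mathcal{R}$ of $t^{\Oh(t)}$
vertex sets, each of size at most $t$, such that every set of at most $t$
vertices is mapped onto a member of $\mathcal{R}$ by some automorphism of $G$.
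\end{lemma}

\begin{proof}
Call an automorphism of $G$ \emph{small} if it moves at most four vertices. For
$Q\subseteq V(G)$, call a vertex $v\notin Q$ \emph{eligible for $Q$} if no
small automorphism fixes $Q$ pointwise and maps $v$ to a smaller vertex. There
are $\Oh(n^4)$ permutations that move at most four vertices, and each can be
tested in time $\Oh(n)$. So the vertices eligible for $Q$ can be listed in time
$\Oh(n^5)$.

We build a search tree, starting from the empty set. The children of a node $Q$
with $|Q|<t$ are the sets $Q\cup\{v\}$ with $v$ eligible for $Q$. If some node
has more than $3t$ children, we stop and report that no square root of $G$ has
a modulator. Otherwise we return the family $\mathcal{R}$ of all nodes. At most
$(3t)^{t+1}$ nodes are processed, which gives the bounds on time and size.

To justify stopping, suppose that $G$ has a square root $H$ with a modulator
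$S$, and let $|Q|<t$. Let $Z$ be the union of $S$ and the pieces that meet $Q$.
If two vertices $u<v$ outside $Z$ have the same type, then the automorphism
from Observation~\ref{obs:swap} is small and fixes $Q$ pointwise, so $v$ is not
eligible. Thus at most one vertex of each type outside $Z$ is eligible, and $Q$
has at most $|Z|+c\leq k+2t+c\leq 3t$ children.

Finally, suppose that $\mathcal{R}$ is returned, and take any set of
$\ell\leq t$ vertices. Write it as a sequence, and let $(v_1,\ldots,v_\ell)$ be
the lexicographically least image of this sequence under all automorphisms of
$G$. Each $v_i$ is eligible for $\{v_1,\ldots,v_{i-1}\}$, since otherwise one
more automorphism would give a smaller image. Hence
$\{v_1,\ldots,v_\ell\}\in\mathcal{R}$.
\end{proof}

We can now prove the theorem of Golovach, Lima and Papadopoulos.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm for \dpqroot{} that runs in time
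$2^{2^{\Oh(k)}}\cdot n^5$ on every graph and returns a suitable root whenever
one exists.
\end{theorem}

\begin{proof}
Run the algorithm of Lemma~\ref{lem:cores}, and answer \no{} if it reports that
no square root has a modulator. Otherwise consider every triple $(R,S,F)$ in
which $R\in\mathcal{R}$ and $F$ is a graph on $R$ with modulator $S$ and with
$p_F\leq p$ pieces of size one. For each triple, do the following.
\begin{enumerate}
\item Find all sets admissible for $(F,S)$, with a witness for each.
\item Form the graph on $V(G)\setminus R$ whose edges are the admissible sets
of size two. Add $p-p_F$ new vertices, each adjacent exactly to those $x$ for
which $\{x\}$ is admissible. This graph has a perfect matching if and only if
$V(G)\setminus R$ has a partition into admissible sets of which exactly $p-p_F$
are singletons. Use Theorem~\ref{thm:matching} to look for such a partition.
\item If one is found, attach its sets to $F$ along their witnesses. Return the
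resulting graph $\hat H$ if $\hat H^2=G$.
\end{enumerate}
If no triple returns a graph, answer \no.

A returned graph is a square root of $G$ with modulator $S$. It has exactly $p$
pieces of size one, and therefore $(n-k-p)/2=q$ pieces of size two, as
required.

Conversely, let $H$ be a square root of $G$ with $|S|=k$ and
$H-S\cong pK_1+qK_2$, and let $R$ be a core. The image of $H$ under an
automorphism of $G$ is again a square root of $G$. So, by
Lemma~\ref{lem:cores}, we may replace $H$, $S$ and $R$ by their images and
assume that $R\in\mathcal{R}$. Consider the triple $(R,S,H[R])$. By
Lemma~\ref{lem:extend}(i), the pieces of $H$ outside $R$ form a partition of
the kind sought in Step~2, so that step finds some partition. Whichever it
finds, Step~3 returns a graph by Lemma~\ref{lem:extend}(ii).

It remains to bound the running time. Given $R$, there are at most $2^t$
choices of $S$. The graph $F$ is then determined by the neighbors in $S$ of
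each vertex and by the piece of each vertex outside $S$, which leaves at most
$(2^kt)^t$ choices. As $2^k\leq t$, there are $t^{\Oh(t)}$ triples. For each of
them, Step~1 examines $\Oh(n^2)$ sets with at most $t$ bijections each, and
checks (A1) and (A2) in time $\Oh(t^3+n)$ per bijection. The graph in Step~2
has at most $2n$ vertices, so Steps~2 and~3 take time $\Oh(n^3)$. Including
Lemma~\ref{lem:cores}, the total is $t^{\Oh(t)}\cdot n^5$. Since
$t\leq 5\cdot 4^k$, this is $2^{2^{\Oh(k)}}\cdot n^5$.
\end{proof}

The variants in \cite[Corollary~2]{GLP20} follow as they do there. Taking $q=0$
gives roots with a vertex cover of size $k$, taking $p=0$ gives roots that are
$k$ vertex deletions away from a matching, and trying all $p$ and $q$ gives
roots that are $k$ vertex deletions away from maximum degree at most one.

The proof also extends to higher powers. Let $H^r$ be the graph on $V(H)$ in
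which distinct vertices are adjacent when their distance in $H$ is at most $r$.

\begin{corollary}\label{cor:powers}
Theorem~\ref{thm:main} remains true if an integer $r\geq 1$ is added to the
input and the requirement $G=H^2$ is replaced by $G=H^r$.
\end{corollary}

\begin{proof}
Apart from the two observations, we used only that squaring commutes with
renaming the vertices and can be done in cubic time. Both hold for $H^r$, and
Observation~\ref{obs:swap} keeps its proof. For Observation~\ref{obs:restrict},
fix every vertex of $U$ and send each piece outside $U$ to a piece inside $U$
by a type-preserving bijection. This map takes edges of $H$ to edges of $H[U]$.
It therefore turns a path of $H$ with both ends in $U$ into a walk of $H[U]$
with the same ends and length. Hence distances between vertices of $U$ are the
same in $H$ and in $H[U]$, and $(H[U])^r=H^r[U]$.
\end{proof}

\section{Conclusion}

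We solved \dpqroot{} in time $2^{2^{\Oh(k)}}\cdot n^5$ by listing cores up to
symmetry and computing one perfect matching for each guess. Both steps depend
on the components of $H-S$ having a bounded number of types. This fails when
$H-S$ may be an arbitrary linear forest, forest or disjoint union of cliques,
so the argument does not settle the questions raised for these classes
in~\cite{GLP20}. In view of Corollary~\ref{cor:powers}, it would also be
interesting to know whether the double-exponential lower bound
of~\cite{GLP20} holds for each fixed $r\geq 3$.

\end{document}
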